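# The Equational Theory of Call-by-Value Contextual Equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the call-by-name λ-calculus, the theorem of Hyland and Wadsworth describes contextual equivalence both as the theory of Scott's model and as an equality of Böhm trees. In Plotkin's untyped call-by-value calculus (CbV) both descriptions fail. We prove three characterizations that take their place. Denotationally, CbV contextual equivalence is the join of the theories of Scott's continuous model and Berry's stable model, although neither model is fully abstract. Axiomatically, it is the least theory that collapses meaningless terms, satisfies four laws, and is closed under an approximation rule. Operationally, programs have computable canonical forms on which Lassen's normal form bisimilarity is complete.

## 1 Introduction

Two questions organize the equational study of a λ-calculus: which terms are meaningless, and which meaningful terms are equal. In call-by-name (CbN), the meaningless terms are the unsolvable ones, and the largest consistent theory collapsing them is contextual equivalence. Hyland [11] and Wadsworth [21] showed that this theory is also the theory of Scott's $D_\infty$, and the equality of Böhm trees up to infinite η-expansion.

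**Meaningless Terms by Value.** In Plotkin's CbV calculus [20], the first question is settled. Accattoli and Guerrieri [1] showed that the terms to collapse are the *inscrutable* ones, and that collapsing all unsolvable terms is inconsistent. Arrial et al. [5] and Accattoli and Lancelot [2] then proved genericity results, and that contextual equivalence $\simeq$ is the largest consistent theory collapsing inscrutable terms. Maximality, however, does not say which equations hold.

**Models, Trees, and Laws.** Each of the usual approaches to the second question leaves a gap.

- *Models.* The Scott model of CbV is not fully abstract, because it contains parallel functions (Egidi et al. [8]). Honsell and Lenisa [10] turned to stable functions, and found a model that equates terms separated by Scott's but is not fully abstract either.
- *Trees.* Lassen's normal form bisimilarity [16] and CbV Böhm trees [12] are sound and incomplete. Refining the former is the first problem proposed at the end of [1]. The later bisimilarity of Accattoli, Lancelot, and Faggian [3] collapses inscrutable terms and is still incomplete.
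- *Laws.* Many principles are known to be sound for $\simeq$, and several are compared in [3]. To our knowledge, no list of them has been proved complete.

**Contributions.** We give one characterization of each kind. They hold for arbitrary terms, open or closed.

1. *Scott joins Berry* (Theorem 6.3). Let $=_{\mathcal S}$ and $=_{\mathcal B}$ be the theories of the Scott model and of the stable model. Then
$$t\simeq u \quad\text{iff}\quad t=_{\mathcal S}t'=_{\mathcal B}u'=_{\mathcal S}u\ \text{ for some terms } t',u'.$$
The intermediate terms come from a single combinator, which is the identity in the first model and makes the second one fully abstract.
2. *A complete axiomatization* (Theorem 5.1). Contextual equivalence is the least theory that collapses inscrutable terms, satisfies the four laws of Figure 1, and equates two values whenever it equates all their finite projections. No recursively enumerable set of equations can replace this last rule (Proposition 7.4).
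3. *Canonical trees* (Theorem 7.2). There is a computable map $v\mapsto v^\circ$ on closed values such that $v^\circ\simeq v$, and $v\simeq w$ iff $v^\circ$ and $w^\circ$ are bisimilar in Lassen's sense. As a consequence, $\simeq$ is generated by Lassen's bisimilarity and one equation.

**The Big Picture.** The Scott model validates three of the four laws and refutes one. The stable model also validates three, and refutes a different one. The first result says that the two models together account for every valid equation. This is special to the pure calculus. In finitary PCF both theories are decidable, so their join is recursively enumerable. Contextual equivalence there is co-recursively enumerable and undecidable [17], so it is strictly larger than the join.

**Methodology.** The proofs rest on three steps.

1. *Finite codes.* Each finite projection of a value is coded by finitely many *gates*, which are functions with only three possible behaviours. The laws prove that decoding inverts coding.
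2. *Opposite errors.* In the models decoding is not exact, but it errs in opposite directions: it converges too often in the Scott model and too rarely in the stable one. Running a value *and* its decoded copy therefore behaves as the value in the first model and as the copy in the second.
3. *An internal limit.* The finite levels are assembled into one λ-term by iterative deepening.

**Further Related Work.** The closest work is Laird's. He proved that bounded biorders, whose functions are both monotone and stable as in Berry's bidomains [6], give a fully abstract model of untyped CbV [14]. His proof goes through definable retractions onto first-order types, a technique going back to Longley [18]. In [15] he used such retractions to axiomatize the minimal model of the *simply typed* calculus with two constants. Our law (rep) is the first of his axioms, and step 1 above adapts his retractions to untyped CbV. Steps 2 and 3 and the three characterizations are, as far as we know, new. In particular, the first result does not restrict the functions of either model. It connects their theories through λ-terms.

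Egidi et al. [8] obtain a fully abstract model as a quotient, using the definability of the projections. Koutavas et al. [13] give a complete bisimulation for CbV PCF, over a transition system that remembers the moves of the context. We keep Lassen's bisimilarity and transform the terms instead.

**Proofs.** The proofs of two standard preliminary facts are in the Appendix. All the others are in the body of the paper.

## 2 Preliminaries and Notations

### 2.1 The Calculus

Terms, values, and evaluation contexts are given by
$$t,u,s,c::=v\mid t\,u\qquad v,w::=x\mid\lambda x.t\qquad E::=[\cdot]\mid E\,t\mid v\,E.$$
Evaluation fires the $\beta_v$ rule $(\lambda x.t)v\to t\{x{\leftarrow}v\}$ in evaluation contexts. We write $t{\Downarrow}$ if it terminates on the closed term $t$. We set $t\simeq u$ if $C[t]{\Downarrow}\Leftrightarrow C[u]{\Downarrow}$ for every context $C$ closing both terms. By [1, Sect. 4], this is also the contextual equivalence of the value substitution calculus, once explicit substitutions are expanded into redexes.

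Let $I:=\lambda x.x$ and $\Omega:=(\lambda x.xx)(\lambda x.xx)$. The variable $z$ is always fresh, and *sequencing* is $t;u:=(\lambda z.u)\,t$. It associates to the right and binds less tightly than application.

**Theories.** A *theory* is an equivalence on terms that contains $\beta_v$ and is closed under contexts, hence under substitution of values. The relation $\simeq$ is a theory. If the list $\vec x$ contains the free variables of $t$, then $\hat t:=\lambda\vec x.\lambda z.t$ is a closed value and $t=_{\beta_v}\hat t\,\vec x\,I$. Thus a theory is determined by the closed values that it equates.

As in [1], a term $t$ is *scrutable* if $T[t]$ reduces to a value for some context $T::=[\cdot]\mid(\lambda x.T)\,u\mid T\,u$. A theory is *scrutable* if it equates all inscrutable terms. The *projections* are
$$\pi_0:=\lambda x.\lambda z.\Omega\qquad \pi_{n+1}:=\lambda x.\lambda y.\,\pi_n(x\,(\pi_n\,y)).$$
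A theory is *approximable* if it equates two closed values $v$ and $w$ whenever it equates $\pi_n v$ and $\pi_n w$ for all $n$.

**Programming.** We use the fixed-point combinator $Z:=\lambda f.(\lambda x.f(\lambda y.xxy))(\lambda x.f(\lambda y.xxy))$, and Scott numerals $\bar n$ with their successor $\mathsf{succ}$. Every partial computable function is represented by a closed value that diverges exactly where the function is undefined (see e.g. [7]). We also use $O:=\lambda z.(\lambda x.\lambda z.xx)(\lambda x.\lambda z.xx)$, for which $O\,v$ evaluates to $O$ for every $v$.

**Lemma 2.1 (Computable sequences).** *For every computable sequence $(X_n)$ of closed values there is a closed value $G$ with $G\,\bar n=_{\beta_v}X_n$ for all $n$.*

### 2.2 Two Models

Both models are the initial solution of $D\cong[D\to D_\bot]$.

- The *Scott model* $\mathcal S$ [8] uses Scott domains and continuous functions, ordered pointwise.
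- The *stable model* $\mathcal B$ uses dI-domains and stable functions, that is, continuous functions preserving meets of bounded pairs. The order is the stable one: $f\sqsubseteq g$ iff $f(d)=f(d')\sqcap g(d)$ whenever $d\sqsubseteq d'$.

We need the following standard facts [4, 6], where $D$ is either model. It is an algebraic cpo, identified with its function space, and directed suprema of functions are pointwise. Its least element $\mathbf 0$ is the nowhere defined function. The denotation $[\![t]\!]\rho\in D_\bot$ is continuous in the environment $\rho$, and stable in $\mathcal B$. An abstraction denotes the function $d\mapsto[\![t]\!]\rho[x:=d]$, and application is strict on both sides. Finally, the maps
$$p_0(d):=\mathbf 0\qquad p_{n+1}(d)\,e:=p_n(d\;p_n(e))\qquad(\text{with }p_n(\bot):=\bot)$$
form an increasing chain whose supremum is the identity.

We write $t=_Du$ if $t$ and $u$ have the same denotation in all environments. An element of $D_\bot$, or a term in a given environment, *converges* if it is not $\bot$. We identify closed values with their denotations.

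**Proposition 2.2 (Basic properties of the models).** *Let $D$ be $\mathcal S$ or $\mathcal B$.*

1. Adequacy: *a closed term $t$ converges in $D$ iff $t{\Downarrow}$.*
2. Scrutability: *a term is scrutable iff it converges in some environment.*
3. Theory: *$\pi_n$ denotes $p_n$, and $=_D$ is a scrutable approximable theory contained in $\simeq$.*
4. Fixed points: *if $f\,d$ converges for all $d\in D$, then $Z\,f=\bigsqcup_j f^j(\mathbf 0)$.*
5. Top: *$O$ is the greatest element of $\mathcal S$.*

**Lemma 2.3 (Limits).** *Let $v,w,v_j,w_j$ be closed values such that $v$ and $w$ are the suprema in $\mathcal S$ of the chains $(v_j)$ and $(w_j)$. If $v_j\simeq w_j$ for all $j$, then $v\simeq w$.*

*Proof.* For $x$ fresh, $C[v]=_{\beta_v}(\lambda x.C[x])\,v$. By continuity and adequacy, $C[v]{\Downarrow}$ iff $C[v_j]{\Downarrow}$ for some $j$. The same holds for $w$. ∎

## 3 Gates and Laws

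This section introduces the laws and checks them in the two models. We first need notations for terms that are run only to test termination.

**Tests, Thunks, and Gates.** The *test* of $t$ is $|t|:=t;I$, and $t\sim u$ abbreviates the equation $|t|=|u|$. In a model, it says that $t$ and $u$ converge in the same environments. *Thunks* and *gates* are, respectively, the values
$$\langle t\rangle:=\lambda z.|t|\qquad\qquad \gamma a.t:=\lambda a.\,|t\{a{\leftarrow}\langle a\,I\rangle\}|.$$
A gate is a test that can use its argument only as a thunk. Every thunk is a gate that ignores its argument. Three gates have a name:
$$\mathbf 0:=\langle\Omega\rangle\qquad \iota:=\gamma a.\,a\,I\qquad\mathbf 1:=\langle I\rangle.$$
By adequacy, $\mathbf 0$ does denote the least element of both models.

$$\begin{array}{lrcl}
\text{(lift)}& E[t;u]&=&t;E[u]\\
\text{(dup)}& (\lambda x.u)\,t&=&t;\,u\{x{\leftarrow}t\}\\
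\text{(seq)}& f\,\langle t\rangle\,\langle u\rangle&\sim& f\,\langle t\rangle\,\mathbf 1;\ f\,\mathbf 1\,\langle u\rangle\\
\text{(rep)}& f\,(\gamma a.\,g\,a)&\sim& f\,\langle\, g\,\langle f\,\iota\rangle\,\rangle
\end{array}$$

*Figure 1. The four laws. Here $t,u$ are arbitrary terms and $f,g$ are variables.*

**Reading the Laws.** *Lifting* consists of instances of the shuffling rules discussed in [1, Sect. 4.2]. *Duplication* says that a CbV redex is a CbN redex preceded by a termination check. *Sequentiality* excludes parallel-or. *Replay* says that a function of a gate can be evaluated by first trying it on $\iota$ and then passing the outcome through the gate.

**Lemma 3.1 (Calculating with gates).** *In every theory containing (lift):*

1. *$|t|\sim t$. If $t\sim t'$, then $t;u=t';u$ and $u;t\sim u;t'$ and $\langle t\rangle=\langle t'\rangle$.*
2. *$(\gamma a.t)\langle c\rangle\sim t\{a{\leftarrow}\langle c\rangle\}$.*
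3. *$\gamma a.\,g\,a=g$ for every gate $g$ in which $a$ is not free.*

*Proof.* Taking $E=(\lambda z.s)[\cdot]$ in (lift) gives $(t;u);s=t;(u;s)$. So $|t|;u=t;u$ and $|u;t|=u;|t|$, which gives Point 1. For Point 2, one $\beta_v$ step yields $|t\{a{\leftarrow}\langle\langle c\rangle I\rangle\}|$, and $\langle\langle c\rangle I\rangle=\langle|c|\rangle=\langle c\rangle$. Point 3 is Point 2 for $c=a\,I$, under $\lambda a$. ∎

**Lemma 3.2 (Three gates).** *In both models and every environment, a thunk denotes $\mathbf 0$ or $\mathbf 1$. The gate $\gamma a.t$ denotes $\mathbf 1$ if $t$ converges for $a:=\mathbf 0$, it denotes $\mathbf 0$ if $t$ diverges for $a:=\mathbf 1$, and it denotes $\iota$ otherwise.*

*Proof.* A test denotes $\bot$ or $I$, whence the claim on thunks. The gate sends $d$ to the denotation of $|t|$ for $a:=\mathbf 1$ if $d\,I$ converges, and for $a:=\mathbf 0$ otherwise. As $\mathbf 0\sqsubseteq\mathbf 1$, monotonicity leaves the three listed cases. ∎

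The two models differ on how gates are ordered: $\iota\sqsubseteq\mathbf 1$ holds in $\mathcal S$ but not in $\mathcal B$, since $\iota\,\mathbf 0=\bot$ while $\iota\,\mathbf 1\sqcap\mathbf 1\,\mathbf 0=I$.

**Proposition 3.3 (The laws in the models).**

1. *Both models validate (lift) and (dup).*
2. *$\mathcal S$ validates (rep) and refutes (seq).*
3. *$\mathcal B$ validates (seq) and refutes (rep).*

*Proof.*

1. If $t$ diverges, both sides of each law diverge. If $t$ denotes $d\in D$, both sides of (lift) denote $E[u]$, and both sides of (dup) denote $u$ with $x:=d$.

2. Let $g'$ be the denotation of $\gamma a.g\,a$. On thunks, $g$ and $g'$ converge together. If $g'$ is $\mathbf 0$ or $\mathbf 1$, then $f$ has the argument $g'$ on both sides of (rep). If $g'=\iota$, the right side is $f\langle f\,\iota\rangle$. This is $f\,\mathbf 1$ if $f\,\iota$ converges and $f\,\mathbf 0$ otherwise, and we conclude by $\mathbf 0\sqsubseteq\iota\sqsubseteq\mathbf 1$. To refute (seq), take $t=u=\Omega$ and let $f\,d\,e$ be $I$ if $d\,I$ or $e\,I$ converges, and $\bot$ otherwise.

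3. The map $(\alpha,\beta)\mapsto|f\,\alpha\,\beta|$ is stable and takes values in $\{\bot,I\}$. For $\alpha,\beta\in\{\mathbf 0,\mathbf 1\}$, the pairs $(\alpha,\mathbf 1)$ and $(\mathbf 1,\beta)$ are bounded and have meet $(\alpha,\beta)$. This gives (seq). To refute (rep), choose a compact $d_0\sqsubseteq\iota$ with $d_0\not\sqsubseteq\mathbf 1$. Let $f\,d$ be $I$ if $d_0\sqsubseteq d$, and $\bot$ otherwise. This function is stable. For $g=\iota$, the left side converges and the right side is $f\,\mathbf 1=\bot$. ∎

**Profiles.** Closed gates can be classified by running them. Let $s$ be a term whose free variables are among $a,b$. Its *run* is evaluation extended with the *calls* $E[a\,v]\to E[I]$ and $E[b\,v]\to E[I]$. A run is deterministic and can stop only on a value. The *profile* of $s$ is the set of called variables if the run is finite, and is undefined otherwise. It is a partial computable function of $s$.

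**Lemma 3.4 (Profiles).**

1. *For $\alpha,\beta\in\{\mathbf 0,\mathbf 1\}$, we have $s\{a{\leftarrow}\alpha,b{\leftarrow}\beta\}{\Downarrow}$ iff the profile of $s$ is defined and each variable in it is replaced by $\mathbf 1$. In particular, these four instances determine the profile.*
2. *Let $b$ not be free in $s$. In every scrutable theory containing (lift) and (dup), $\gamma a.s$ equals $\mathbf 0$, $\mathbf 1$, or $\iota$, according to whether the profile is undefined, $\emptyset$, or $\{a\}$.*

*Proof.* A substitution $\sigma$ of thunks for $a,b$ preserves evaluation contexts and $\beta_v$ steps. If $a\sigma=\langle c\rangle$, then $(E[a\,v])\sigma$ evaluates in one step to $E\sigma[c;I]$, and similarly for $b$. For $c=I$ the next step gives $E\sigma[I]$, and for $c=\Omega$ evaluation loops. This proves Point 1.

For Point 2 take $c=a\,I$, so that $\gamma a.s=\lambda a.|s\sigma|$. If the run is finite with $m$ calls, (lift) gives $|s\sigma|=c;\cdots;c;I$ with $m$ copies of $c$. By (dup), $c;u=(\lambda x.\,x;u)\,c=c;c;u$ for $x$ fresh. Hence $|s\sigma|$ equals $I$ if $m=0$ and $|a\,I|$ otherwise, as required.

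If the run is infinite, $s\{a{\leftarrow}\mathbf 1\}$ diverges. Since $\langle a\,I\rangle\sqsubseteq\mathbf 1$, the term $|s\sigma|$ diverges in every environment of $\mathcal S$. It is thus inscrutable, as is $|\Omega|$. ∎

## 4 Finite Codes

We first code a function of $k$ gates by finitely many gates. We then iterate the construction to code the projections of a value.

### 4.1 Probes and the Decoder

Let $F$ be a term with $k$ distinguished variables, and write $F(\vec r)$ for the result of substituting the values $\vec r$ for them. A *pattern* is a tuple $\kappa\in\{\iota,\mathbf 1,\bullet\}^k$ with at most one $\bullet$, and $\kappa[v]$ is $\kappa$ with $v$ in place of $\bullet$. The *probes* of $F$ are the gates
$$F_\kappa:=\gamma a.\,F(\kappa[a]),$$
one for each pattern, where $a$ is fresh.

The *decoder* $\mathsf{Dec}(\vec h;\vec r)$ is a term built from values $\vec h=(h_\kappa)_\kappa$ and a $k$-tuple of gates $\vec r$. Each position of $\vec r$ carries a tag: *general* (any gate), *thunk*, or *fixed* ($\iota$ or $\mathbf 1$). Initially all positions are general. We omit $\vec h$, and write $\vec r[j:=v]$ for the update of position $j$.

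1. If some position is general, let $j$ be the first one. Then
$$\mathsf{Dec}(\vec r):=\mathsf{Dec}(\vec r[j:=\langle c\rangle])\qquad\text{where } c:=r_j\,\langle\mathsf{Dec}(\vec r[j:=\iota])\rangle.$$
Here $\langle c\rangle$ is tagged as a thunk and $\iota$ as fixed.
2. Otherwise, if there are at least two thunk positions, let $i<j$ be the first two. Then
$$\mathsf{Dec}(\vec r):=\mathsf{Dec}(\vec r[j:=\mathbf 1]);\ \mathsf{Dec}(\vec r[i:=\mathbf 1]),$$
where the new entries are fixed.
3. Otherwise $\vec r=\kappa[\langle c\rangle]$, where $\kappa$ has $\bullet$ at the thunk position. If there is none, take $c:=I$. Then $\mathsf{Dec}(\vec r):=h_\kappa\langle c\rangle$.

Give weights $2,1,0$ to general, thunk, and fixed positions. The total weight decreases in recursive calls, so the definition is well founded. It inspects only the tags, so it commutes with substitution.

**Lemma 4.1 (Decoding).** *Let $\vec h$ be the probes of $F$.*

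1. Exact: *$\mathsf{Dec}(\vec r)\sim F(\vec r)$ in every theory containing (lift), (seq), and (rep).*
2. From above: *in $\mathcal S$, if $F(\vec r)$ converges in an environment, then so does $\mathsf{Dec}(\vec r)$.*
3. From below: *in $\mathcal B$, if $\mathsf{Dec}(\vec r)$ converges in an environment, then so does $F(\vec r)$.*

*Proof.* By induction on the weight. In clause 3, all points follow from Lemma 3.1.2. In clause 2, Points 1 and 3 follow from the *i.h.* and (seq), which holds in $\mathcal B$. Point 2 follows from the *i.h.* and monotonicity, because thunks are below $\mathbf 1$.

For clause 1, write $F[v]$ for $F(\vec r[j:=v])$, and similarly $\mathsf{Dec}[v]$. Let $g:=r_j$, so that $c=g\langle\mathsf{Dec}[\iota]\rangle$. We have to compare $\mathsf{Dec}[\langle c\rangle]$ with $F[g]$.

1. By the *i.h.*, used twice, $\mathsf{Dec}[\langle c\rangle]\sim F[\langle c\rangle]=F[\langle g\langle F[\iota]\rangle\rangle]$. By (rep) with $f:=\lambda x.F[x]$ and Lemma 3.1.3, the last term is $\sim F[g]$.

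2. Suppose that $F[g]$ converges. If $g$ denotes $\mathbf 0$ or $\mathbf 1$, then $\langle c\rangle$ denotes the same element. If $g$ denotes $\iota$, then $\mathsf{Dec}[\iota]$ converges by the *i.h.*, so $\langle c\rangle$ denotes $\mathbf 1\sqsupseteq\iota$. In all cases $F[\langle c\rangle]$ converges, and so does $\mathsf{Dec}[\langle c\rangle]$ by the *i.h.*

3. Suppose that $\mathsf{Dec}[\langle c\rangle]$ converges. By the *i.h.*, so does $F[\langle c\rangle]$. If $c$ diverges, then $\langle c\rangle=\mathbf 0\sqsubseteq g$, so $F[g]$ converges. If $c$ converges, there are two cases. Either $g=\mathbf 1=\langle c\rangle$, and we are done. Or $g=\iota$ and $\mathsf{Dec}[\iota]$ converges, so that $F[\iota]$ converges by the *i.h.* ∎

### 4.2 Coding Values

Fix a variable $b$ and define the *boundary* $\partial:=\lambda z.\,b\,I;O$. For terms $c_1,\dots,c_n$, where $c_m$ may mention $y_1,\dots,y_m$, let
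$$\lceil c_m\rceil_{m\le n}:=\lambda y_1.\,c_1;\ \lambda y_2.\,c_2;\ \cdots\ \lambda y_n.\,c_n;\ \partial.$$
For $n=0$ this is $\partial$. The value runs $c_m$ on receiving its $m$-th argument, and runs $b$ if it receives more than $n$.

By Lemma 3.1, this value depends on each $c_m$ only up to $\sim$. In a model it depends only on the environments in which each $c_m$ converges, and in $\mathcal S$ it does so monotonically.

**Codes.** By strong induction on $n$, we define a number $k_n$, a $k_n$-tuple of gates $\mathsf{get}_n(x)$, and a value $\mathsf{put}_n(\vec h)$ with $k_n$ parameters. The only other variable that may be free in them is $b$. For $1\le m\le n$, let
$$F^{n,m}(\vec g_1,\dots,\vec g_m):=x\ \mathsf{put}_{n-1}(\vec g_1)\cdots\mathsf{put}_{n-m}(\vec g_m).$$
The tuple $\mathsf{get}_n(x)$ lists the probes of $F^{n,1},\dots,F^{n,n}$, and $k_n$ is its length. Splitting $\vec h$ into the corresponding blocks $\vec h_1,\dots,\vec h_n$, we set
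$$\mathsf{put}_n(\vec h):=\big\lceil\,\mathsf{Dec}(\vec h_m;\ \mathsf{get}_{n-1}(y_1),\dots,\mathsf{get}_{n-m}(y_m))\,\big\rceil_{m\le n}.$$

**Three Approximations.** Let $\delta_{n,m}$ be the $m$-th decoder in this formula, with the probes of $F^{n,m}$ in place of $\vec h_m$. For a family of values $P_j(x)$, write $x\vec P$ for $x\,P_{n-1}(y_1)\cdots P_{n-m}(y_m)$, with $n$ and $m$ understood. We define:
$$\begin{array}{lll}
\text{the truncation} & Q_n(x):=\lceil\, x\vec Q\,\rceil_{m\le n}\\
\text{the decoded copy} & R_n(x):=\mathsf{put}_n(\mathsf{get}_n(x))=\lceil\,\delta_{n,m}\,\rceil_{m\le n}\\
\text{the mixture} & M_n(x):=\lceil\, x\vec M;\ \delta_{n,m}\,\rceil_{m\le n}
\end{array}$$
All three are computable from $n$. Note that $F^{n,m}(\mathsf{get}_{n-1}(y_1),\dots,\mathsf{get}_{n-m}(y_m))$ is exactly $x\vec R$. So Lemma 4.1 compares $\delta_{n,m}$ with $x\vec R$.

The next proposition is the key to the paper. Its last two points say that each model sees only one half of the mixture.

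**Proposition 4.2 (Comparing the approximations).**

1. *$R_n(x)=Q_n(x)$ in every theory containing (lift), (seq), and (rep).*
2. *In $\mathcal S$, $Q_n(x)\sqsubseteq R_n(x)$ in every environment, and $M_n(x)=_{\mathcal S}Q_n(x)$.*
3. *$M_n(x)=_{\mathcal B}R_n(x)$.*

*Proof.* By strong induction on $n$. For $n=0$ all the values are $\partial$. Let $1\le m\le n$.

1. By Lemma 4.1.1 and the *i.h.*, $\delta_{n,m}\sim x\vec R=x\vec Q$.

2. If $x\vec Q$ converges, then $x\vec R$ converges by the *i.h.* and monotonicity. Hence $\delta_{n,m}$ converges by Lemma 4.1.2. This gives $Q_n(x)\sqsubseteq R_n(x)$. As $x\vec M=_{\mathcal S}x\vec Q$ by the *i.h.*, it also shows that $x\vec M;\delta_{n,m}$ converges exactly when $x\vec Q$ does.

3. If $\delta_{n,m}$ converges, then $x\vec R$ converges by Lemma 4.1.3, and $x\vec R=_{\mathcal B}x\vec M$ by the *i.h.* So $x\vec M;\delta_{n,m}$ converges exactly when $\delta_{n,m}$ does. ∎

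For $\beta\in\{\mathbf 0,\mathbf 1\}$, a superscript $\beta$ denotes the substitution $\{b{\leftarrow}\beta\}$.

**Lemma 4.3 (Truncations).**

1. *$Q^{\mathbf 0}_n(x)=\pi_n\,x$ in every scrutable theory containing (dup).*
2. *In $\mathcal S$, $Q_n^{\mathbf 0}(d)=p_n(d)$ and $d\sqsubseteq Q^{\mathbf 1}_n(d)$ for every $d$.*

*Proof.* Write $Q_n(t)$ for $Q_n(x)\{x{\leftarrow}t\}$. Unfolding the definition gives
$$Q_{n+1}(x)=\lambda y.\ x\,Q_n(y);\ Q_n(x\,Q_n(y)).\tag{$*$}$$

1. We show $\pi_n=\lambda x.Q_n^{\mathbf 0}(x)$ by induction. For $n=0$, the body of $\partial^{\mathbf 0}$ is inscrutable. For $n+1$, the *i.h.* turns $\pi_n(x(\pi_ny))$ into $(\lambda x.Q_n^{\mathbf 0}(x))\,(x\,Q_n^{\mathbf 0}(y))$. By (dup), this is the body in $(*)$.

2. The equality is Point 1. For the inequality, $\partial^{\mathbf 1}$ denotes the top element $O$, and the inductive step follows from $(*)$ and monotonicity. ∎

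The last lemma of this section is where contextual equivalence enters.

**Lemma 4.4 (Invariance of codes).** *Let $v\simeq w$ be closed values and $\beta\in\{\mathbf 0,\mathbf 1\}$. Then $R_n^\beta(v)=R_n^\beta(w)$ in every scrutable theory containing (lift) and (dup).*

*Proof.* A component of $\mathsf{get}_n(x)$ has the form $\gamma a.s$, where the free variables of $s$ are among $x,a,b$. The terms $s^\beta\{x{\leftarrow}v\}$ and $s^\beta\{x{\leftarrow}w\}$ are contextually equivalent, so their closed instances terminate together. By Lemma 3.4.1 they have the same profile, and by Lemma 3.4.2 the corresponding gates are equal in the theory. Now $R_n^\beta(v)$ and $R_n^\beta(w)$ are obtained by substituting these gates in the same value $\mathsf{put}_n^\beta(\vec h)$. ∎

## 5 A Complete Axiomatization

The finite codes are all that is needed for the axiomatic characterization.

**Theorem 5.1 (Axiomatization).** *Contextual equivalence is the least scrutable and approximable theory containing (lift), (dup), (seq), and (rep). Neither (seq) nor (rep) can be omitted.*

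*Proof.* *Soundness.* The theory $\simeq$ contains $=_{\mathcal S}$ and $=_{\mathcal B}$. So it is scrutable, and it contains the four laws by Proposition 3.3. It is approximable by Lemma 2.3, applied to the values of $\pi_nv$ and $\pi_nw$.

*Completeness.* Consider any theory with the listed properties, and closed values $v\simeq w$. By Lemma 4.3.1, Proposition 4.2.1, and Lemma 4.4, the theory contains, for every $n$,
$$\pi_nv=Q^{\mathbf 0}_n(v)=R^{\mathbf 0}_n(v)=R^{\mathbf 0}_n(w)=Q^{\mathbf 0}_n(w)=\pi_nw.$$
Being approximable, it contains $v=w$. Since theories are determined by closed values, it contains $\simeq$.

*Independence.* The theory $=_{\mathcal S}$ has all the listed properties except (seq), and $=_{\mathcal B}$ has all of them except (rep). ∎

This gives a test for full abstraction that does not mention contexts or definability.

**Corollary 5.2 (Criterion for full abstraction).** *A consistent, scrutable, and approximable theory coincides with $\simeq$ iff it contains the four laws.*

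*Proof.* It remains to recall why a consistent scrutable theory is contained in $\simeq$ [1, Sect. 6]. Otherwise it equates a closed value $v$ with a closed divergent term, hence with $\Omega$. Then $s=v;s=\Omega;s=\Omega$ for every $s$. ∎

## 6 Scott Joins Berry

The join of two theories is generated by finite chains of equations, so the approximation rule is not available here. We replace it by a λ-term that computes the limit of the mixtures.

**Iterative Deepening.** To test a value with a function $k$, we apply $k$ to its approximation of level $0$. Whenever the boundary of level $n$ is reached, we run the same test at level $n+1$. Formally, let $X=(X_n)$ be a computable sequence of closed values, let $G$ be given by Lemma 2.1, and set
$$\mathsf{Lim}_X:=\lambda x.\lambda k.\ Z\,\big(\lambda\ell.\lambda n.\ |\,k\,(G\,n\,x\,\langle\ell\,(\mathsf{succ}\,n)\rangle)\,|\big)\ \bar 0.$$

**Lemma 6.1 (Deepening).** *Let $D$ be either model and $d,k\in D$. For $\beta\in\{\mathbf 0,\mathbf 1\}$, let $c_n(\beta)$ be $\mathbf 1$ if $k\,(X_n\,d\,\beta)$ converges, and $\mathbf 0$ otherwise. Then*
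$$\mathsf{Lim}_X\,d\,k=\begin{cases}I&\text{if } c_0(c_1(\cdots c_j(\mathbf 0)\cdots))=\mathbf 1\text{ for some }j,\\ \bot&\text{otherwise.}\end{cases}$$
*In particular, $\mathsf{Lim}_X\,d$ depends only on the elements $X_n\,d\,\beta$.*

*Proof.* Let $f$ be the denotation of the argument of $Z$. By induction on $j$, for every $n$, the element $f^{j+1}(\mathbf 0)\,\bar n$ is $I$ if $c_n(\cdots c_{n+j}(\mathbf 0)\cdots)=\mathbf 1$, and $\bot$ otherwise. We conclude by Proposition 2.2.4. ∎

**From Tests Back to Values.** For $d\in D$, let $q_d$ be the denotation of $\lambda k.|k\,x|$ with $x:=d$. It records which tests $d$ passes. The following term recovers $d$ from it:
$$\mathsf{Un}:=Z\,\big(\lambda r.\lambda q.\lambda y.\ q\,(\lambda x.\,x\,y);\ r\,(\lambda k.\,q\,(\lambda x.\,k\,(x\,y)))\big).$$

**Lemma 6.2 (Recovery).** *In both models, $\mathsf{Un}\,q_d=d$.*

*Proof.* Let $U(d):=\mathsf{Un}\,q_d$, which is an element of $D$, and let $U(\bot):=\bot$. Unfolding $\mathsf{Un}$ once gives $U(d)\,e=U(d\,e)$ for all $d,e\in D$. Indeed, the first call to $q_d$ converges iff $d\,e$ does, and in that case the argument of $r$ denotes $q_{d\,e}$. By induction on $n$ we get $p_n(U(d))=p_n(d)$, because
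$$p_{n+1}(U(d))\,e=p_n(U(d\;p_n(e)))=p_n(d\;p_n(e))=p_{n+1}(d)\,e.$$
Taking suprema gives $U(d)=d$. ∎

We write $\mathsf{Lim}_M$ for the term associated with the sequence $\lambda x.\lambda b.M_n(x)$, and define
$$N:=\lambda x.\ \mathsf{Un}\,(\mathsf{Lim}_M\,x).$$

**Theorem 6.3 (Contextual equivalence is the join of the two models).**

1. Identity for Scott: *$N=_{\mathcal S}I$.*
2. Full abstraction for Berry: *for closed values, $v\simeq w$ iff $N\,v=_{\mathcal B}N\,w$.*
3. Join: *for all terms, $t\simeq u$ iff $t=_{\mathcal S}t'=_{\mathcal B}u'=_{\mathcal S}u$ for some $t',u'$. Hence $\simeq$ is the least theory containing $=_{\mathcal S}$ and $=_{\mathcal B}$.*

*Proof.*

1. Let $d,k\in\mathcal S$. By Proposition 4.2.2, the functions of Lemma 6.1 are such that $c_n(\beta)=\mathbf 1$ iff $k\,(Q_n^\beta(d))$ converges. We use Lemma 4.3.2 in the two possible cases.

   - If $k\,d$ diverges, then so does every $k\,(p_n(d))$. Thus $c_n(\mathbf 0)=\mathbf 0$ for all $n$, and $\mathsf{Lim}_M\,d\,k=\bot$.
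   - If $k\,d$ converges, then $c_n(\mathbf 1)=\mathbf 1$ for all $n$ by monotonicity, and $c_j(\mathbf 0)=\mathbf 1$ for some $j$ by continuity. Thus $\mathsf{Lim}_M\,d\,k=I$.

   Therefore $\mathsf{Lim}_M\,d=q_d$, and $N\,d=d$ by Lemma 6.2.

2. Let $v\simeq w$. The theory $=_{\mathcal B}$ is scrutable and contains (lift) and (dup). By Proposition 4.2.3 and Lemma 4.4, for all $n$ and $\beta\in\{\mathbf 0,\mathbf 1\}$,
$$M_n^\beta(v)=_{\mathcal B}R_n^\beta(v)=_{\mathcal B}R_n^\beta(w)=_{\mathcal B}M_n^\beta(w).$$
By Lemma 6.1, $\mathsf{Lim}_M\,v=_{\mathcal B}\mathsf{Lim}_M\,w$, so $N\,v=_{\mathcal B}N\,w$. Conversely, this equation and Point 1 give $v\simeq N\,v\simeq N\,w\simeq w$.

3. Right to left, both theories are contained in $\simeq$. Left to right, let $\vec x$ list the free variables of $t$ and $u$, so that $\hat t\simeq\hat u$. Take $t':=N\,\hat t\,\vec x\,I$ and $u':=N\,\hat u\,\vec x\,I$, and apply Points 1 and 2. ∎

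Both theories are needed: by Proposition 3.3, each contains an equation that the other refutes.

## 7 Canonical Trees

We now turn to normal form bisimilarity. It counts repeated calls to a variable, so it can distinguish the codes of equivalent values. We therefore replace each gate of a code by its profile, and store the profiles in a stream.

**Lassen's Bisimilarity.** Extend evaluation to open terms, where it stops on values and on terms $E[x\,v]$. *Eager normal form bisimilarity* $\approx$ is the largest relation such that, if $t\approx u$, then either both evaluations are infinite or they end in one of the following pairs:

- a variable and the same variable;
- $\lambda x.t'$ and $\lambda x.u'$, with $t'\approx u'$;
- $E[x\,v]$ and $E'[x\,v']$, with $v\approx v'$ and $E[z]\approx E'[z]$.

It is the equality of the trees obtained by evaluating hereditarily. Lassen [16] proved that $\approx$ is a theory contained in $\simeq$.

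**Streams.** Let
$$\mathsf{St}:=Z\big(\lambda s.\lambda g.\lambda n.\lambda f.\ f\,(\lambda z.\,g\,n)\,(\lambda z.\,s\,g\,(\mathsf{succ}\,n))\big).$$
For a closed value $g$, let $\mathsf{Str}(g)$ be the value of $\mathsf{St}\,g\,\bar 0$. Let $\mathsf{hd}:=\lambda x.\lambda y.\,x\,I$ and $\mathsf{tl}:=\lambda x.\lambda y.\,y\,I$. Write $t@i$ for $t\ \mathsf{tl}\cdots\mathsf{tl}\ \mathsf{hd}$, with $i$ copies of $\mathsf{tl}$. Then $\mathsf{Str}(g)@i=_{\beta_v}g\,\bar\imath$.

**Lemma 7.1 (Streams).** *Let $\mathcal R$ be $\approx$ or $\simeq$. If $g\,\bar n\mathrel{\mathcal R}g'\,\bar n$ for all $n$, then $\mathsf{Str}(g)\mathrel{\mathcal R}\mathsf{Str}(g')$.*

*Proof.* The term $\mathsf{St}\,g\,\bar n$ evaluates to $\lambda f.\,f\,(\lambda z.\,g\,\bar n)\,(\lambda z.\,t)$, where $t$ has the same value as $\mathsf{St}\,g\,\overline{n+1}$. So the pairs $(\mathsf{St}\,g\,\bar n,\ \mathsf{St}\,g'\,\bar n)$, the pairs of corresponding terms met in comparing their values, and $\approx$ together form a bisimulation.

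For $\simeq$, let $T_{0,n}(g):=\Omega$ and $T_{j+1,n}(g):=\lambda f.\,f\,(\lambda z.\,g\,\bar n)\,(\lambda z.\,T_{j,n+1}(g))$. By Proposition 2.2.4, $\mathsf{Str}(g)$ is the supremum in $\mathcal S$ of the values $T_{j+1,0}(g)$. By context closure $T_{j+1,0}(g)\simeq T_{j+1,0}(g')$, and Lemma 2.3 applies. ∎

**Canonical Forms.** List the components of $\mathsf{get}_1(x),\mathsf{get}_2(x),\dots$ as $\gamma a.s_0,\ \gamma a.s_1,\dots$, and let $J_n$ be the set of indices coming from $\mathsf{get}_n(x)$. Represent the four possible profiles by
$$e_\emptyset:=\lambda a.\lambda b.I\qquad e_{\{a\}}:=\lambda a.\lambda b.\,a\,I\qquad e_{\{b\}}:=\lambda a.\lambda b.\,b\,I\qquad e_{\{a,b\}}:=\lambda a.\lambda b.\,a\,I;b\,I.$$
Profiles are partial computable. So from a closed value $v$ we can compute a closed value $\chi_v$ such that $\chi_v\,\bar\imath$ evaluates to $e_P$ if $s_i\{x{\leftarrow}v\}$ has profile $P$, and diverges if this profile is undefined. Finally, set
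$$H_n:=\lambda y.\lambda b.\ \mathsf{put}_n\big((\gamma a.\,(y@i)\,a\,b)_{i\in J_n}\big)\qquad\qquad v^\circ:=\mathsf{Un}\,(\mathsf{Lim}_H\ \mathsf{Str}(\chi_v)).$$

**Theorem 7.2 (Canonical trees).** *The map $v\mapsto v^\circ$ is computable, and for all closed values $v,w$:*

1. Correctness: *$v^\circ\simeq v$.*
2. Canonicity: *$v\simeq w$ iff $v^\circ\approx w^\circ$.*

*Proof.*

1. Let $\alpha,\beta\in\{\mathbf 0,\mathbf 1\}$. By Lemma 3.4.1, $\chi_v\,\bar\imath\,\alpha\,\beta$ terminates iff $s_i\{x{\leftarrow}v,a{\leftarrow}\alpha,b{\leftarrow}\beta\}$ does. By adequacy and Lemma 3.2, the gates $\gamma a.\,(\mathsf{Str}(\chi_v)@i)\,a\,\beta$ and $\gamma a.\,s_i^\beta\{x{\leftarrow}v\}$ are then equal in $\mathcal B$. With Proposition 4.2.3, we obtain
$$H_n\ \mathsf{Str}(\chi_v)\ \beta=_{\mathcal B}R_n^\beta(v)=_{\mathcal B}M_n^\beta(v).$$
By Lemma 6.1, $\mathsf{Lim}_H\,\mathsf{Str}(\chi_v)=_{\mathcal B}\mathsf{Lim}_M\,v$. Hence $v^\circ=_{\mathcal B}N\,v=_{\mathcal S}v$.

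2. If $v\simeq w$, then $s_i\{x{\leftarrow}v\}$ and $s_i\{x{\leftarrow}w\}$ have the same profile for every $i$, by Lemma 3.4.1. So $\chi_v\,\bar\imath$ and $\chi_w\,\bar\imath$ both diverge or have the same value. By Lemma 7.1, $\mathsf{Str}(\chi_v)\approx\mathsf{Str}(\chi_w)$, and $v^\circ\approx w^\circ$ by context closure. The converse follows from Point 1 and ${\approx}\subseteq{\simeq}$. ∎

Arbitrary terms $t,u$ are compared through $\hat t$ and $\hat u$. Point 2 also holds for every relation between $\approx$ and $\simeq$. By [3], one such relation is having the same typings in Ehrhard's multi type system [9], the system used in [1]. Multi types are thus fully abstract on canonical forms.

**Corollary 7.3 (One equation over bisimilarity).** *There is an equation between closed values such that $\simeq$ is the least theory containing $\approx$ and this equation.*

*Proof.* Enumerate the closed values as $v_0,v_1,\dots$. By Lemma 2.1, there are $G,G'$ with $G\,\bar\imath=_{\beta_v}\lambda z.v_i$ and $G'\,\bar\imath=_{\beta_v}\lambda z.v_i^\circ$. The equation $\mathsf{Str}(G)=\mathsf{Str}(G')$ holds for $\simeq$, by Theorem 7.2.1 and Lemma 7.1. A theory containing it contains every $v_i=v_i^\circ$, as one sees by applying $@i$ and then the argument $I$. If it also contains $\approx$, then $v\simeq w$ gives $v=v^\circ=w^\circ=w$. ∎

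The bisimilarity in this corollary and the approximation rule in Theorem 5.1 are both infinitary. Some ingredient of this kind is unavoidable.

**Proposition 7.4 (No finitary axiomatization).** *Contextual equivalence is not the least scrutable theory containing a recursively enumerable set of equations.*

*Proof.* Inscrutability is $\Pi^0_1$, so such a theory is $\Sigma^0_2$. Let $g_e\,\bar n$ evaluate to $I$ if the $e$-th Turing machine halts on $n$, and diverge otherwise. By Lemma 7.1 and the accessors $@n$, we have $\mathsf{Str}(g_e)\simeq\mathsf{Str}(\lambda z.I)$ iff that machine is total. So $\simeq$ is $\Pi^0_2$-hard. ∎

## 8 Conclusions

CbV contextual equivalence has a denotational, an axiomatic, and a tree-based description. They differ from their CbN counterparts in that two models are needed instead of one, and terms must be put in canonical form before their trees are compared. The canonical forms and the equation of Corollary 7.3 are obtained by coding, and we make no claim about their efficiency. Two questions remain open. The first is whether $=_{\mathcal S}$ together with (seq) already generates $\simeq$, without the approximation rule. The second is whether the equation of Corollary 7.3 can be replaced by a few laws as readable as those of Figure 1.

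## Technical Appendix

### A Proofs of Section 2 (Preliminaries and Notations)

**Proof of Lemma 2.1.** Let $K:=\lambda p.\lambda x.p$ and $S:=\lambda p.\lambda q.\lambda x.\,p\,x\,(q\,x)$. We have $\lambda x.tu=_{\beta_v}S\,(\lambda x.t)\,(\lambda x.u)$, and $\lambda x.v=_{\beta_v}K\,v$ if $x$ is not free in the value $v$. So every closed term is effectively $\beta_v$-convertible to an applicative combination of $S$, $K$, and $I$. Using $Z$, define an interpreter that reads the Gödel number of such a combination. It returns the combinator at a leaf, and at a node it applies one recursive call to the other. By induction, on the number of a combination it is $\beta_v$-convertible to that combination. Compose it with a value computing the number of a combination for $X_n$. ∎

**Proof of Proposition 2.2.** *Points 1 and 2.* We follow Pitts' method [19]. Call a relation $\mathcal R$ between $D$ and closed values *admissible* if each set $\{d\mid d\mathrel{\mathcal R}v\}$ contains $\mathbf 0$ and is closed under directed suprema. For $d\in D_\bot$ and $t$ closed, write $d\mathrel{\mathcal R_\bot}t$ if $d=\bot$, or $t$ evaluates to some $v$ with $d\mathrel{\mathcal R}v$. Let
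$$\Phi(\mathcal R,\mathcal R'):=\{(d,v)\mid (d\,e)\mathrel{\mathcal R'_\bot}(v\,w)\text{ whenever } e\mathrel{\mathcal R}w\}.$$
On the complete lattice of admissible relations, $\Phi$ is antitone in $\mathcal R$ and monotone in $\mathcal R'$. By the Knaster–Tarski theorem there are admissible $\mathcal R^+=\Phi(\mathcal R^-,\mathcal R^+)$ and $\mathcal R^-=\Phi(\mathcal R^+,\mathcal R^-)$.

By induction on $n$, simultaneously for both signs, $d\mathrel{\mathcal R^\pm}v$ implies $p_n(d)\mathrel{\mathcal R^\mp}v$. Taking suprema, $\mathcal R^+=\mathcal R^-$. Call this relation $\lhd$. By induction on $t$, if $\theta$ is a substitution of closed values with $\rho(x)\lhd x\theta$ for every free variable $x$ of $t$, then $[\![t]\!]\rho\lhd_\bot t\theta$. For closed $t$ this is the left-to-right direction of Point 1. The converse holds because denotations are invariant under $\beta_v$.

Since $O\,w$ evaluates to $O$, induction on $n$ gives $p_n(d)\lhd O$ for all $d$, hence $d\lhd O$. So if $t$ converges in some environment, then $t\{\vec x{\leftarrow}O\}{\Downarrow}$, where $\vec x$ lists its free variables. The context that binds each of them to $O$ shows that $t$ is scrutable. Conversely, if $T[t]$ reduces to a value, then it converges in every environment. By induction on $T$, the term $t$ converges in some environment.

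*Point 3.* By Point 1, $\Omega$ denotes $\bot$, so $\pi_n$ denotes $p_n$ by induction on $n$. The theory is therefore approximable. It is scrutable by Point 2, and contained in $\simeq$ by Point 1 and context closure.

*Point 4.* Let $A$ denote $\lambda x.f(\lambda y.xxy)$, so that $Z\,f=A\,A$. For $d\in D_\bot$, let $d^*$ be $d$ if $d\ne\bot$, and $\mathbf 0$ otherwise. Then $A\,e=f\,((e\,e)^*)$ for every $e\in D$. So $A\,A$ converges and is a fixed point of $f$.

Let $d$ be any fixed point, and put $A_n:=p_n(A)$. We show $(A_nA_n)^*\sqsubseteq d$ by induction on $n$. This is clear for $n=0$, and
$$A_{n+1}A_{n+1}\sqsubseteq A\,A_n=f\,((A_nA_n)^*)\sqsubseteq f\,d=d.$$
By continuity $A\,A\sqsubseteq d$. So $A\,A$ is the least fixed point, which is $\bigsqcup_jf^j(\mathbf 0)$.

*Point 5.* As $O\,e=O$ for all $e$, induction on $n$ gives $p_n(d)\sqsubseteq O$ in the pointwise order. Taking suprema gives $d\sqsubseteq O$. ∎
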